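\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Stable thermo- and photo- acoustic tomography with one arbitrarily small detector in a resonant cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reflecting walls return sound to a detector many times, and it has been proposed that in a suitable cavity one small detector could replace the arrays used in thermo- and photo- acoustic tomography. The known Lipschitz stability results assume that every ray meets the detector. In a ball this requires covering at least half of the wall. We prove that, in dimensions two and three, for every cap, however small, there is an open set of smooth strictly convex cavities, arbitrarily close to the ball, in which every ray reaches that cap in bounded time. In these cavities the pressure recorded on the cap determines the initial pressure with Lipschitz stability, and dissipative time reversal converges exponentially. In the plane a spiral wall suffices. In three dimensions we combine two deformations of very different sizes and follow the angular momentum of a ray through all resonances.
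\end{abstract}

\section*{Introduction}

In photoacoustic and thermoacoustic tomography (PAT and TAT), a short electromagnetic pulse creates an excess pressure in a biological object. The resulting sound is recorded outside the object, and the initial pressure is computed from the record. In free space a stable reconstruction needs a large measuring surface, since a wave that misses the detectors never returns \cite{KK,SU}.

Reflecting walls remove this obstacle. They were proposed as a remedy for a limited aperture in \cite{CAB}. Cox and Beard \cite{CB} went further and suggested imaging with a single detector in a reverberant cavity. A substantial reduction in the number of detectors was later demonstrated experimentally \cite{Brown}. On the mathematical side, a fast algorithm for a rectangular cavity was given in \cite{KHC}. Holman and Kunyansky \cite{HK} introduced gradual time reversal, which applies to general cavities and to partial data. They proved weak convergence under a spectral condition, and showed that with data on one side of a square the convergence is slow.

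Later work \cite{SY,AM,NK,CO} tied stability, and exponential convergence of several forms of time reversal, to the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} and its local versions: every ray must meet the detector in bounded time. However, these results assume the condition and do not say whether a small detector can satisfy it. The usual examples suggest that it cannot. In a ball the detector has to contain an endpoint of every diameter. A chaotic cavity brings almost every ray to the detector, but one periodic ray that misses it destroys Lipschitz stability. Economical control sets are known for the disk and the ellipse \cite{BLR,Gagnon}, and small sensors can suffice if they move \cite{LLTT,Letrouit}. We know of no earlier three-dimensional example with a fixed detector of arbitrarily small diameter, relative to the largest ball in the cavity.

Here we show that such cavities exist. \emph{Given any cap on the unit sphere in $\mathbb{R}^2$ or $\mathbb{R}^3$, the ball has arbitrarily small smooth deformations in which that cap alone satisfies the geometric control condition.} The property survives further small changes of the wall. Thus one arbitrarily small detector suffices for Lipschitz stable reconstruction in the whole cavity.

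The planar case is elementary. It rests on a fact known in the optics of microcavities: along a spiral wall the angular momentum of a ray is monotone, so that no periodic ray avoids the notch \cite{ADH}. Our main contribution is the three-dimensional case. There a spiral can be cut only in a thin belt through the detector, and whole families of periodic rays miss the belt. A second, much weaker deformation drives these rays into the belt. The difficulty is to show that it does not undo the effect of the spiral. The argument is in the spirit of averaging near resonances \cite{AKN}, but uses no results of that theory.

Section~\ref{S:form} states the problem. Section~\ref{S:general} recalls why geometric control yields stable reconstruction, and collects formulas for rays. The cavities are constructed in Section~\ref{S:particular}, which ends with the main result, Theorem~\ref{T:main}. The Appendix contains estimates of sums over regular polygons that are needed in three dimensions.

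\section{Formulation of the problem\label{S:form}}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded domain with smooth boundary $\Sigma$ and exterior normal $\mathbf n$. The speed of sound equals $1$. The pressure solves
\begin{equation}
u_{tt}=\Delta u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\mathbf n}=0\ \text{ on }\Sigma,\qquad u(0,\cdot)=f,\quad u_t(0,\cdot)=0. \label{E:forward}
\end{equation}
The detector is an open set $\Sigma_1\subset\Sigma$, and $f$ is to be found from the restriction $U$ of $u$ to $(0,T)\times\Sigma_1$.

Our cavities are strictly convex, meaning that the principal curvatures of $\Sigma$ are positive. A \emph{ray} is then either a billiard trajectory (a broken ray) or a geodesic of $\Sigma$ (a gliding ray). The \emph{geometric control condition} (GCC) holds in time $T_0$ if every ray of length $T_0$ meets $\Sigma_1$. There are no diffractive points to exclude.

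For a smooth function $\rho$ on the unit sphere put
\[
\Omega_\rho=\{r\theta:\ \theta\in\mathbb S^{d-1},\ 0\le r<e^{\rho(\theta)}\}.
\]
Fix $0<\gamma<1/10$. Let $W\subset\mathbb S^{d-1}$ be the open cap of angular radius $\gamma$ about $e_1$, and let $\Sigma_1$ be the part of the wall lying over the open cap of radius $2\gamma$. We look for a small $\rho$ for which GCC holds.

A broken ray \emph{avoids} $W$ if none of its reflection points lies over $W$. On bounded time intervals gliding rays are uniform limits of broken rays \cite[Section 24.3]{Hormander}. It is therefore enough to bound the length of the broken rays that avoid $W$.

\section{Small detectors: general considerations\label{S:general}}

\subsection{From rays to reconstruction}

Let $\lambda\in C^\infty(\Sigma)$ be positive on $\Sigma_1$ and zero elsewhere. We use the following theorem of \cite{BLR}, in the form given in \cite[Section 4]{NK}. If GCC holds in time $T_0$, there is $\vartheta<1$ such that every finite energy solution of the wave equation with $\partial\tilde u/\partial\mathbf n+\lambda\tilde u_t=0$ satisfies $E(T_0)\le\vartheta E(0)$. Here $E=\int_\Omega(\tilde u_t^2+|\nabla\tilde u|^2)dx$.

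A standard comparison \cite{Haraux} turns this into an estimate for (\ref{E:forward}). Let $f\in H^2(\Omega)$ satisfy the Neumann condition, and let $\tilde u$ have the same initial data as $u$. The energy of $u-\tilde u$ at time $T_0$ equals $2\iint\lambda\tilde u_t(u_t-\tilde u_t)$, the integral being over $(0,T_0)\times\Sigma$. Since it is nonnegative,
\[
(1-\vartheta)\|\nabla f\|_{L_2}^2\le 2\iint\lambda\tilde u_t^2\le2\iint\lambda U_t^2 .
\]
The difference between $u(t,\cdot)$ and the mean of $f$ has $H^1$ norm at most $C\|\nabla f\|_{L_2}$, so $U$ controls the mean as well. Mollification in time extends the estimate to $f\in H^1(\Omega)$. This gives the first part of the following statement; the second part is proved in \cite[Section 4]{NK}.

\begin{proposition}\label{P:stab}
If GCC holds in time $T_0$ and $T>T_0$, then
\begin{equation}
\|f\|_{H^1(\Omega)}\le C\left(\|U_t\|_{L_2((0,T)\times\Sigma_1)}+\|U\|_{L_2((0,T)\times\Sigma_1)}\right),\qquad f\in H^1(\Omega). \label{E:stab}
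\end{equation}
Moreover, let $v$ solve the wave equation back in time, with $v=v_t=0$ at $t=T$ and $\partial v/\partial\mathbf n-\lambda v_t=-\lambda U_t$ on $\Sigma$. Then
\[
\|\nabla(v(0,\cdot)-f)\|_{L_2}\le Ce^{-cT}\|\nabla f\|_{L_2},
\]
with $C,c>0$ independent of $T$ and $f$.
\end{proposition}

\begin{remark}
A small detector restricts the shape of a convex cavity. The chords realizing the diameter and the minimal width are periodic rays, so under GCC each has an endpoint in $\Sigma_1$. If the normals on $\Sigma_1$ differ by at most an angle $\gamma'$, the minimal width is therefore at least $\cos\gamma'$ times the diameter. Thus the cavity must have nearly constant width.
\end{remark}

\subsection{Some facts about broken rays}

Let $\rho$ be small in $C^2$, so that the curvatures of $\Sigma$ lie in $[1/2,2]$. Denote the reflection points of a broken ray by $x^k=e^{\rho(\theta^k)}\theta^k$, its unit velocity after $x^k$ by $v^k$, and its angular momentum by $L^k=x^k\times v^k$. Subscripts on vectors will denote components. The normal is proportional to $\theta-\nabla\rho$, so the law of reflection gives
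\begin{equation}
L^k-L^{k-1}=m_k\,\theta^k\times\nabla\rho(\theta^k),\qquad m_k=\frac{2|x^k|\,v^{k-1}\cdot\mathbf n}{\sqrt{1+|\nabla\rho|^2}}>0. \label{E:kick}
\end{equation}
By the curvature bounds, $m_k$ is comparable, with absolute constants, to the length of each chord ending at $x^k$. Both $L^{k-1}$ and $L^k$ are orthogonal to $\theta^k$.

The point $\theta^{k+1}$ is obtained from $\theta^k$ by a positive rotation about $L^k$, through an angle not exceeding
\begin{equation}
\arccos\big(|L^k|e^{-\rho(\theta^k)}\big)+\arccos\big(|L^k|e^{-\rho(\theta^{k+1})}\big). \label{E:angle}
\end{equation}
If $|L^k|$ is bounded above by a constant less than $1$ and $\rho$ is small enough, the chord contains the point of its line closest to the origin. The angle then equals (\ref{E:angle}). With $\omega(t)=2\arccos t$, we obtain in this case
\begin{equation}
\begin{aligned}
\angle(\theta^k,\theta^{k+1})&=\omega(|L^k|)+O\big(|\rho(\theta^k)|+|\rho(\theta^{k+1})|\big),\\
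m_k&=2\sqrt{1-|L^k|^2}+O\big(|\rho(\theta^k)|+|\nabla\rho(\theta^k)|\big).
\end{aligned}\label{E:rot}
\end{equation}
We call $t\in[0,1)$ a \emph{resonance of order $q$} if $\omega(t)/2\pi$ is a fraction with reduced denominator $q$. In the ball, the corresponding rays reflect at the vertices of a regular $q$-gon. The only resonance of order $2$ is $t=0$.

\section{Particular cases\label{S:particular}}

\subsection{Nearly circular cavity}

Let $d=2$ and let $s$ be the polar angle. Take a smooth periodic function $\rho_*$ with $\rho_*'=1$ outside $W$ and $\|\rho_*\|_{C^2}\le C\gamma^{-2}$. Let $\|\rho-\eta\rho_*\|_{C^2}<\eta/2$, where $0<\eta\le c\gamma^2$. If a ray avoids $W$, then by (\ref{E:kick}) its scalar angular momentum grows by at least $\eta m_k/2$ at each reflection. Since $|L^k|\le2$, the ray has length at most $C/\eta$. This proves the following.

\begin{theorem}\label{T:plane}
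For these $\rho$ the cavity $\Omega_\rho\subset\mathbb R^2$ is strictly convex, and $\Sigma_1$ satisfies GCC in time $C/\eta$, with an absolute constant $C$. In particular, time $O(\gamma^{-2})$ can be achieved.
\end{theorem}

\subsection{Nearly spherical cavity}

\subsubsection{Construction of the wall}

On $\mathbb S^2$ we use the height $z=\theta_3$ and the longitude $s\in(0,2\pi)$, measured from $e_1$. Put $Q_0=\lceil4\pi/\gamma\rceil$, and let $\kappa=\kappa(\gamma)\in(0,1)$ be the constant of Lemma~\ref{L:kappa} in the Appendix. Define successively
\[
\alpha_0=\frac{\kappa}{200Q_0^2},\qquad \alpha=\alpha_0^2,\qquad N=\frac{100}{\kappa\alpha},\qquad h=\frac{\gamma^2}{1000N},
\]
\[
\delta=\tfrac12he^{-4N},\qquad \mu=\tfrac14e^{-4N},\qquad w=\mu\delta,\qquad Q=\lceil2\pi/w\rceil .
\]
From now on $c$ and $C$ denote positive constants depending only on $\gamma$.

Let $P$ be smooth, equal to $1$ on $[-\mu,1]$, supported in $[-2\mu,2]$, and monotone on each half-line. The first deformation is a thin belt along the equator. Outside $W$ it is given by
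\[
\rho_0=\int_{-y}^{y}P(e^{Nt}z/\delta)\,dt,\qquad y=s-\pi-2\alpha,
\]
and we extend it smoothly into $W$. This is possible because its support meets the meridian $s=0$ only well inside $W$. Outside $W$ we have
\begin{align*}
a&:=\partial_s\rho_0=P(e^{Ny}z/\delta)+P(e^{-Ny}z/\delta),\\
g&:=z\,\partial_z\rho_0=\tfrac1N\big[P(e^{Ny}z/\delta)-P(e^{-Ny}z/\delta)\big].
\end{align*}
Call a point outside $W$ \emph{quiet} if $a<1$ there. Since $|y|<4$, the following properties hold outside $W$.
\begin{itemize}
\item[(A)] $a=0$ unless $-\delta/2\le z\le h$, and $a\ge1$ if $-w\le z\le\delta$.
\item[(B)] $|g|\le a/N$, $\ yg\le0$, and $|\rho_0|+|\nabla\rho_0|\le Ca$.
\item[(C)] At quiet points with $|y|\ge\alpha$, one has $g=-(\sgn y)\,a/N$.
\end{itemize}
For (B), note that $|\rho_0|\le2|y|a$ and that $g=0$ for $|z|\le we^{-4N}$. In (C) the smaller argument of $P$ lies outside $[-\mu,1]$. The other one is larger by a factor $e^{2N|y|}>2$, so it lies outside the support.

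The second deformation is any smooth function $\rho_1$ such that
\[
\rho_1=-(\sgn z+\sigma)\,\theta_2/z\qquad\text{for }|z|\ge w/4 .
\]
The small number $\sigma=\sigma(\gamma)>0$ is fixed in Lemma~\ref{L:poly}. The level curves of $\rho_1$ are arcs of great circles through $\pm e_1$. We consider all smooth $\rho$ with
\begin{equation}
\|\rho-\varepsilon\rho_0-\eta\rho_1\|_{C^2}<\eta^2, \label{E:wall}
\end{equation}
where $\varepsilon>0$ is small and $\eta>0$ is small depending on $\varepsilon$.

\subsubsection{Increments of the angular momentum}

Put $G=\theta\times\nabla\rho_0$ and $B=\theta\times\nabla\rho_1$. By (\ref{E:kick}),
\begin{equation}
L^k-L^{k-1}=m_k\big(\varepsilon G(\theta^k)+\eta B(\theta^k)+O(\eta^2)\big). \label{E:kick2}
\end{equation}
Outside $W$, and for $|z|\ge w/4$ respectively,
\begin{equation}
G=a\,\frac{e_3-z\theta}{1-z^2}+\frac gz(\theta_2,-\theta_1,0),\qquad B=(\sgn z+\sigma)K,\quad K=\frac{e_1-\theta_1\theta}{z^2}. \label{E:GB}
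\end{equation}

We write the direction of a nonzero angular momentum as
\[
\ell=(\sin\beta\sin s_0,\,-\sin\beta\cos s_0,\,\cos\beta),\qquad 0\le\beta\le\pi .
\]
The oriented great circle $\ell^\perp$ crosses the equator at the \emph{ascending node} $A=(\cos s_0,\sin s_0,0)$ and at the \emph{descending node} $-A$. Its points are $\theta(\varphi)=A\cos\varphi+(\ell\times A)\sin\varphi$, and on it $z=\sin\beta\sin\varphi$. For $\theta\in\ell^\perp\setminus W$, (\ref{E:GB}) gives
\begin{equation}
G_3=a,\qquad (\ell\times G)_3=g\cos\beta-\frac{az\sin\beta\cos\varphi}{1-z^2},\qquad \ell\cdot G=\frac{a\cos\beta}{1-z^2}+g\cot\varphi . \label{E:Gcomp}
\end{equation}
Introduce the convex cone
\[
\mathcal C(L)=\{V:\ |(L\times V)_3|\le\kappa|L|V_3/10\}.
\]
Increments in this cone increase $L_3$ and move the nodes only a little. Since $1/N+2h\le\kappa/10$,
\begin{equation}
G(\theta)\in\mathcal C(L)\quad\text{whenever }\theta\perp L,\ \theta\notin W. \label{E:Gcone}
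\end{equation}
For $\sin\beta>0$ we shall test increments against the vectors
\[
\xi=e_1+\frac{\kappa}{\sin\beta}e_3,\qquad \xi'=\xi-\frac{\sin s_0}{\sin\beta}\ell=A\cos s_0+\frac{\kappa-\sin s_0\cos\beta}{\sin\beta}e_3 .
\]
Because $(\ell\times V)_3=(A\cdot V)\sin\beta$,
\begin{equation}
\xi'\cdot V\ge\kappa V_3/2\qquad\text{if }V\in\mathcal C(\ell)\text{ and }|\sin s_0|\le5\alpha. \label{E:xi}
\end{equation}
Call $\ell$ \emph{favorable} if $\ell_1>0$ and, in addition, $\ell_3>0$ or $\sin\beta>\gamma/8$. This is an open condition.

\begin{lemma}\label{L:belt}
Let $\theta\in\ell^\perp$ be quiet. Assume that $z>0$, or that $\theta$ is at distance at least $\alpha$ from both nodes.

(a) If $\ell$ is favorable, then $\ell\cdot G\ge0$, except possibly when $\theta$ is within $\alpha$ of the descending node and that node is within $4\alpha$ of $-e_1$.

(b) If the nodes are farther than $4\alpha$ from $\pm e_1$, then $\xi\cdot G\ge\kappa a/2$.
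\end{lemma}

\begin{proof}
We may assume that $a>0$, so that $|z|\le h$. Note that $G_1\ge\theta_2g/z-2ha$.

Suppose first that $\theta$ is at least $\alpha$ away from the nodes. Then $|g/z|\le a/(N\sin\alpha\sin\beta)$, which gives (b). Also $\sin\beta\le h/\sin\alpha\le\gamma/8$. In (a) this forces $\cos\beta>1/2$, while $|g\cot\varphi|\le a/100$. So (a) follows from (\ref{E:Gcomp}).

Now let $\theta$ be within $\alpha$ of a node, so that $z>0$. In (b) we have $|s-\pi|>3\alpha$. Hence $y$ and $\theta_2$ have opposite signs, and $\theta_2g\ge0$ by (B). This proves (b).

In (a) we have $0<s_0<\pi$. Near the ascending node, $\theta\notin W$ implies $y<-\alpha$, and $\cot\varphi>0$. Near the descending node, apart from the stated exception, $y>\alpha$ and $\cot\varphi<0$. In both cases $g\cot\varphi=a|\cot\varphi|/N$ by (C). This suffices if $\cos\beta>0$. Otherwise $\sin\beta>\gamma/8$, so $\sin\varphi\le8h/\gamma$ and $|\cot\varphi|\ge2N$, which suffices again.
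\end{proof}

\medskip
The field $B$ will matter only through its means over regular polygons. A regular $q$-gon inscribed in $\ell^\perp$, $3\le q\le Q$, is \emph{admissible} if its vertices satisfy $|z|\ge w/2$ and are at distance at least $\gamma/2$ from $e_1$. It is \emph{upper} if $q$ is even, or if $q$ is odd and most of its vertices have $z>0$. Let $\bar B$ be the mean of $B$ over the vertices. We record two elementary facts.
\begin{itemize}
\item[(D)] In an upper polygon with odd $q$, the vertices with $z<0$ are at least $\pi/q$ away from the nodes.
\item[(E)] If $q>Q_0$, the circle of an admissible polygon stays at distance at least $\gamma/4$ from $\pm e_1$. In particular, $\sin\beta\ge|\ell_1|>\gamma/8$.
\end{itemize}
Put $\lambda_q=48/(\gamma q)$ for odd $q$ and $\lambda_q=24/\gamma$ for even $q$. The next lemma is proved in the Appendix.

\begin{lemma}\label{L:poly}
There are $\sigma,c>0$ such that the following hold for all admissible upper polygons. For odd $q$ they also hold with $-\sigma$ in place of $\sigma$.

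(a) The mean of $(\sgn z+\sigma)/z^2$ over the vertices is at least $c$.

(b) If $q>Q_0$ and $\ell_1>0$, then $(e_3+\lambda_q\ell)\cdot\bar B\ge c$.

(c) If $q\le Q_0$, and a vertex is within $\alpha_0$ of a node that is within $\alpha_0$ of $-e_1$, then $\bar B\in\mathcal C(\ell)$ and $\bar B_3\ge c$.

(d) If $q\le Q_0$, then $\xi\cdot\bar B\ge c$. If, moreover, the nodes are within $5\alpha$ of $\pm e_1$, then $\xi'\cdot\bar B\ge c$.
\end{lemma}

\subsubsection{The limit of long rays}

Fix a small $\varepsilon$. Suppose that, along a sequence $\eta\to0$, there are walls (\ref{E:wall}) carrying rays of length $\eta^{-2}$ that avoid $W$. We will show that this is impossible if $\varepsilon$ is small enough.

We follow these rays with a clock $\tau$ that advances by
\[
b_k=m_k\big(\varepsilon a(\theta^k)+\eta\big)
\]
at the $k$-th reflection. The total clock time is at least $c/\eta$. On the $k$-th clock interval let $L(\tau)$ move linearly from $L^{k-1}$ to $L^k$, and let $p(\tau)=m_k\eta/b_k\in(0,1]$. Thus $p$ measures the share of the second deformation. By (B), (\ref{E:kick2}) and (\ref{E:Gcone}),
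\begin{equation}
|L'|\le C,\qquad |L_3'-1|\le Cp,\qquad |(L\times L')_3|\le\kappa|L|/10+Cp . \label{E:basic}
\end{equation}
Along a subsequence, $L$ converges locally uniformly on $[0,\infty)$, and $p$ converges weak-$*$. From now on $L(\tau)$ and $p(\tau)$ denote the limits. They satisfy (\ref{E:basic}) almost everywhere, and $|L|\le2$. It is essential that the constant below does not depend on $\varepsilon$.

\begin{proposition}\label{P:vel}
For almost every $\tau$, the velocity $V=L'(\tau)$ satisfies one of the following.

(i) $V\in\mathcal C(L)$ and $V_3\ge c$.

(ii) $|L|$ is a resonance of order $Q_0<q\le Q$, and $V_3\ge c$.

(iii) $|L|$ is a resonance of order $3\le q\le Q_0$, $\sin\beta\ge w$, and $L\cdot V=0$. In addition, either $L_1=V_1=0$ and $V_3\ge c$, or
\[
L_1\ne0,\qquad\sin\beta\le\gamma/8,\qquad \frac{\kappa V_3}{\sin\beta}-\sgn(L_1L_3)V_1\ge c .
\]
\end{proposition}

\begin{proof}
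Where $p=0$, (i) follows from (\ref{E:basic}). Let $\tau$ be a point of differentiability of $L$ and a Lebesgue point of $p$, with $p(\tau)>0$. The derivative of a Lipschitz function vanishes almost everywhere on each level set. So we may assume that $V=0$ if $L=0$, that $V_1=0$ if $L_1=0$, and that $L\cdot V=0$ if $|L|$ is a resonance.

Consider the reflections whose clock intervals lie in $[\tau-b,\tau+b]$. All sums below are over these reflections. We first let $\eta\to0$, along further subsequences if needed, and then let $b\to0$. Constants in $O(\cdot)$ may depend on $\tau$.

A single reflection contributes $O(\eta)$ to the integral of the approximating $p$. Since $\tau$ is a Lebesgue point with $p(\tau)>0$, the two incomplete clock intervals at the ends have length $o(b)$ in the limit. Consequently $L^k=L+O(b)$, and
\begin{equation}
\sum b_k=2b+o(b),\quad \sum(L^k-L^{k-1})=2bV+o(b),\quad \eta\sum m_k=2bp(\tau)+o(b). \label{E:sums}
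\end{equation}
In particular, the length of this piece of the ray tends to infinity as $\eta\to0$.

\smallskip\emph{Step 1: $|L|$ is a resonance.}
Choose $c_0>0$ with $2\arccos(1-3c_0)<w/8$. Suppose that $|L|\ge1-2c_0$. By (\ref{E:angle}), the points $\theta^k$ then advance along $\ell^\perp$, within distance $O(b)$ of it, in steps shorter than $w/8$. They make a full turn. The points within $w/2$ of the equator have $a\ge1$, and the sum of their $m_k$ is at least $c$. This gives $2b\ge c\varepsilon$, which is false for small $b$.

Hence $|L|<1-2c_0$ and $m_k\ge c$. For small $b$ all the points $\theta^k$ are therefore quiet, and $|z|>w$ at each of them. By (B), $|\rho|+|\nabla\rho|=O(b_k)$ at $\theta^k$. By (\ref{E:rot}), all $m_k$ agree up to $O(b)$. Also $\theta^{k+1}$ is, up to $O(b)$, the image of $\theta^k$ under the rotation about $L$ through $\omega(|L|)$. For $L=0$ this means the antipodal map.

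If this rotation has infinite order, or order greater than $Q$, then every orbit on $\ell^\perp$ enters the strip $|z|\le w/2$ in a bounded number of steps. This is incompatible with $|z|>w$. So $|L|$ is a resonance of some order $q\le Q$. If $L\neq0$, then also $\sin\beta\ge w$.

\smallskip\emph{Step 2: even $q$.}
Here $\theta^{k\pm q/2}=-\theta^k+O(b)$. By (A), a point with $a>0$ and $z\le0$ would produce a point that is not quiet. Thus
\begin{equation}
z>0\ \text{ at every }\theta^k\text{ with }a(\theta^k)>0\qquad(q\text{ even}). \label{E:even}
\end{equation}
Suppose that $q=2$, so that $L=V=0$. All $\theta^k$ are then farther than $\gamma/2$ from $\pm e_1$. By (\ref{E:even}) and (C), $G_1\ge a\,(\gamma/(4Nh)-2h)\ge0$ at these points. Also $B_1(\theta)+B_1(-\theta)=2\sigma K_1\ge2\sigma$. Now (\ref{E:sums}) gives $V_1\ge\sigma p(\tau)>0$, a contradiction. So $q\ge3$.

\smallskip\emph{Step 3: reduction to polygons.}
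Each block of $q$ consecutive points is within $O(b)$ of the vertices of an admissible polygon in $\ell^\perp$. Consecutive blocks are $O(b)$ apart, so either all these polygons are upper, or none is.

In the latter case $q$ is odd, and we reflect in the plane $z=0$. This changes the signs of $\sigma$, $L_1$, $L_2$, $V_1$, $V_2$, and leaves (i)--(iii) unchanged. It preserves (B), (C) and the bound $|z|\le h$ on the support of $a$, which is all that we still use about $\rho_0$ when $q$ is odd. So we may assume that the polygons are upper.

We will use the following consequence of (\ref{E:kick2}) and (\ref{E:sums}), obtained by summing over blocks. Let $X$ be a fixed vector.
\begin{equation}
\begin{gathered}
\text{If }X\cdot G\ge(c-O(b))\,a\text{ at all }\theta^k,\text{ and }X\cdot\bar B\ge c\text{ for all these polygons,}\\
\text{then }X\cdot V\ge c .
\end{gathered}\label{E:test}
\end{equation}
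Lemma~\ref{L:belt} and (\ref{E:Gcone}) are applied with the direction of $L^k$, which is the source of the term $O(b)$. Note also that reversing the rays replaces $L$ by $-L$, and keeps $V$ and the polygons.

\smallskip\emph{Step 4: $q>Q_0$.}
By (E) and reversal we may assume that $\ell_1>\gamma/8$. Take $X=e_3+\lambda_q\ell$. At points with $z>0$, Lemma~\ref{L:belt}(a) gives $X\cdot G\ge a$; its exception is excluded by (E).

Points with $z<0$ and $a>0$ occur only for odd $q$. There $|\sin\varphi|\ge1/q$ by (D), so $h\ge|z|\ge\gamma/(8q)$ and $\lambda_q\le384h/\gamma^2<1/N$. By (\ref{E:Gcomp}), at such points
\[
X\cdot G\ge a\,(1-2\lambda_q-q\lambda_q/N)\ge a/2 .
\]
Lemma~\ref{L:poly}(b) and (\ref{E:test}) give $X\cdot V\ge c$. Since $\ell\cdot V=0$, this is (ii).

\smallskip\emph{Step 5: $q\le Q_0$.}
By (D) and (\ref{E:even}), Lemma~\ref{L:belt} applies at every $\theta^k$ with $a>0$. If the nodes are farther than $4\alpha$ from $\pm e_1$, use (\ref{E:test}) with $X=\xi$, by Lemmas~\ref{L:belt}(b) and \ref{L:poly}(d). Otherwise use it with $X=\xi'$, by (\ref{E:Gcone}), (\ref{E:xi}) and Lemma~\ref{L:poly}(d). Since $\ell\cdot V=0$, both choices give
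\[
V_1+\kappa V_3/\sin\beta\ge c .
\]
This implies (iii) if $L_1=0$. It also implies (iii) if $L_1L_3<0$ and $\sin\beta\le\gamma/8$. In all other cases $\ell$ or $-\ell$ is favorable. By reversal, it remains to prove (i) for favorable $\ell$.

\smallskip\emph{Step 6: $q\le Q_0$ and $\ell$ is favorable.}
We show that nearly all blocks have a vertex close to $-e_1$. Let $\varphi_k$ be the angle of $\theta^k$ on the circle $(L^k)^\perp$. The nodes move by $O(b_k)$ at the $k$-th reflection, so (\ref{E:rot}) gives
\[
\varphi_{k+1}=\varphi_k+\omega(|L^k|)+O(b_k+b_{k+1})\pmod{2\pi}.
\]
In each block select the point with the largest angle in $(0,\pi)$. No vertex crosses the equator, so the selected indices have the form $k_j=k_0+jq$. Put $D_j=\pi-\varphi_{k_j}$ and $\omega_j=\omega(|L^{k_j}|)$. Then
\[
D_{j+1}-D_j=-q\big(\omega_j-\omega(|L|)\big)+O(b_{k_j}+\dots+b_{k_{j+1}}).
\]
Define $\tilde D_j$ by the same recursion without the error term, with $\tilde D_0=D_0$. The errors add up to $O(b)$, so
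\begin{equation}
\tilde D_j=D_j+O(b),\qquad \tilde D_{j+1}-2\tilde D_j+\tilde D_{j-1}=q(\omega_{j-1}-\omega_j). \label{E:convex}
\end{equation}
Call $j$ \emph{exceptional} if $\tilde D_j\le2\alpha$ and the descending node of $\ell^\perp$ is within $5\alpha$ of $-e_1$.

Let $j$ be non-exceptional. For $k_{j-1}<k\le k_j$ insert (\ref{E:kick2}) into
\[
|L^k|^2-|L^{k-1}|^2=(L^k+L^{k-1})\cdot(L^k-L^{k-1}).
\]
The vector $L^k+L^{k-1}$ is orthogonal to $\theta^k$, and its direction is favorable. By Lemma~\ref{L:belt}(a), its product with $G$ is nonnegative. By (\ref{E:GB}), its product with $B$ equals $(2L_1+O(b))(\sgn z+\sigma)/z^2$. Summing over the block and using Lemma~\ref{L:poly}(a), we see that $|L^k|$ increases by at least a positive multiple of $\eta$. Since $\omega$ is decreasing, the second difference in (\ref{E:convex}) is at least $c'\eta$, with $c'=c'(\tau)>0$.

A convex sequence cannot exceed $2\alpha$ between two terms that are at most $2\alpha$. Hence the non-exceptional indices form at most two intervals. Each has $O(\eta^{-1/2})$ elements, because $\tilde D_j$ is bounded. These blocks contribute $O(\eta^{1/2})$ to $\eta\sum m_k$, which vanishes in the limit. Lemma~\ref{L:poly}(c) applies to all the other blocks. Together with (\ref{E:Gcone}) and (\ref{E:sums}), this proves (i).
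\end{proof}

\subsubsection{Approximate conservation of $|L|$}

In case (iii) the component $L_3$ may decrease. We will replace it by a function adapted to one resonance. For this we must know that the limit curve stays near that resonance.

\begin{lemma}\label{L:adiab}
Let $\nu,M>0$ and $[\Lambda-\nu,\Lambda+\nu]\subset(0,1)$. If $\varepsilon$ is small enough, every limit curve with $|L(\tau_0)|=\Lambda$ satisfies $\big||L|-\Lambda\big|\le\nu$ on $[\tau_0,\tau_0+M]$.
\end{lemma}

\begin{proof}
Let $\psi(z)\in[0,1]$ be smooth, equal to $1$ for $|z|\le w/2$ and to $0$ for $|z|\ge w$. Then $a\ge\psi$ outside $W$, and the mean of $\psi$ over each great circle is at least $c$. The function $\ell\cdot G=d\rho_0/d\varphi$ has mean zero over $\ell^\perp$. Both functions are bounded in $C^2$, uniformly over great circles.

Fix a large integer $n_0$. Choose a smooth $\Theta$ with $0\le\Theta'\le1$ such that $\Theta'$ is supported in $\{\nu/2<|t-\Lambda|<\nu\}$, away from the resonances of order at most $n_0$. We can arrange that $\Theta$ grows by at least $\nu/4$ on each of these two intervals.

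Divide an approximating ray, with $\eta\le\varepsilon^2$, into groups of $n$ reflections. Consider a group in which $\Theta(|L^k|)$ changes. By (\ref{E:rot}), its points are within $O_n(\varepsilon)$ of an orbit of a rotation of a great circle through $\omega(t)$, with $t\in\operatorname{supp}\Theta'$. Also $m_k=m+O_n(\varepsilon)$, where $m=2\sqrt{1-t^2}$. Expand $\psi$ and $\ell\cdot G$ in Fourier series on this circle. The modes above $n_0$ contribute at most $C/n_0$ to the averages over the orbit. The averages of the other nonconstant modes tend to zero as $n\to\infty$, uniformly in $t$.

So, for $n$ large and then $\varepsilon$ small, $|L^k|$ changes by at most $C\varepsilon mn/n_0$ over the group, while the clock advances by at least $c\varepsilon mn$. In clock time $M$, therefore, $\Theta(|L^k|)$ changes by at most $CM/n_0+Cn\varepsilon$. This is less than $\nu/4$ if $n_0$, $n$ and $\varepsilon$ are chosen in this order.
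\end{proof}

\subsubsection{Every ray reaches the detector}

Let $\Lambda$ be a resonance of order $3\le q\le Q_0$, and put $r(t)=\sqrt{(\Lambda^2-t^2)_+}$. Choose smooth functions $F$, $R$, $\chi$ on $\mathbb R$ as follows.
\begin{itemize}
\item $F'\ge1$, and $F'=\Lambda/r$ where $r\ge w\Lambda/4$.
\item $R$ is even, nonincreasing in $|t|$, and $0\le R\le r$. It equals $r$ where $r\ge w\Lambda/2$, and vanishes where $r\le w\Lambda/4$.
\item $\chi$ is odd, nondecreasing, and equal to $1$ for $t\ge\Lambda/2$.
\end{itemize}
Take $\nu<\min(\Lambda/4,1-\Lambda)$ so small that the shell $\big||L|-\Lambda\big|\le\nu$ meets no other resonance of order at most $Q$, and that in this shell $L_1^2+L_2^2\ge r(L_3)^2/4$ whenever $r(L_3)\ge w\Lambda/4$. In the shell define the Lipschitz function
\[
\Phi(L)=\kappa F(L_3)+\chi(L_3)\big(1-R(L_3)|\sin s_0|\big).
\]
Neither $\nu$ nor $\Phi$ depends on $\varepsilon$. We claim that, almost everywhere while the limit curve is in the shell,
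\begin{equation}
\frac{d}{d\tau}\Phi(L(\tau))\ge c . \label{E:lyap}
\end{equation}

Consider case (i) of Proposition~\ref{P:vel}. For fixed $s_0$ the second term of $\Phi$ is nondecreasing in $L_3$. Where $R\ne0$,
\[
R\,|s_0'|=R\,\frac{|(L\times V)_3|}{L_1^2+L_2^2}\le\frac{4\kappa|L|}{10\,r}V_3\le\frac\kappa2F'V_3 .
\]
So the derivative is at least $\kappa V_3/2$. Case (ii) does not occur in the shell. In case (iii) with $L_1=V_1=0$, the derivative equals $(\kappa F'+\chi')V_3$. In the other alternative of (iii), $V$ is tangent to the sphere $|L|=\Lambda$. On this sphere, near the point in question,
\[
\Phi=\kappa F(L_3)+(\sgn L_3)(1-|L_1|).
\]
The derivative is then $\kappa V_3/\sin\beta-\sgn(L_1L_3)V_1$. This proves (\ref{E:lyap}).

There are finitely many such $\Lambda$. Choose $M$ so that, with $c$ from (\ref{E:lyap}), $cM$ exceeds the oscillation of each $\Phi$ on its shell. Then take $\varepsilon$ so small that Lemma~\ref{L:adiab} holds for each $\Lambda$.

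If $|L(\tau)|$ never equals one of these resonances, Proposition~\ref{P:vel} gives $L_3'\ge c$ almost everywhere on $[0,\infty)$. This contradicts $|L|\le2$. If $|L(\tau_0)|=\Lambda$, the curve stays in the shell for clock time $M$, and (\ref{E:lyap}) contradicts the choice of $M$. So no limit curve exists, and for all sufficiently small $\eta$ no ray of length $\eta^{-2}$ avoids $W$. In view of Proposition~\ref{P:stab}, this establishes our main result.

\begin{theorem}\label{T:main}
Let $d=3$ and $0<\gamma<1/10$. There is $\varepsilon_0>0$ such that for every $\varepsilon\in(0,\varepsilon_0)$, every sufficiently small $\eta>0$, and every smooth $\rho$ satisfying (\ref{E:wall}), the cavity $\Omega_\rho$ is strictly convex and the cap $\Sigma_1$ of angular radius $2\gamma$ satisfies GCC in time $\eta^{-2}$.

Consequently, for $T>\eta^{-2}$ the data on $(0,T)\times\Sigma_1$ determine every $f\in H^1(\Omega_\rho)$, the Lipschitz estimate (\ref{E:stab}) holds, and the time reversal of Proposition~\ref{P:stab} converges exponentially as $T\to\infty$.
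\end{theorem}

\begin{remark}
The walls in Theorems~\ref{T:plane} and \ref{T:main} form a set that is open in the $C^2$ norm, and has the sphere in its $C^\infty$ closure. In particular they can be real analytic. In these cavities an absorbing patch on $\Sigma_1$ damps all waves at a uniform exponential rate. Also, (\ref{E:stab}) shows that all Neumann eigenfunctions $\phi$ satisfy $\|\phi\|_{L_2(\Omega)}\le C_\rho\|\phi\|_{L_2(\Sigma_1)}$, with $C_\rho$ independent of the eigenvalue.
\end{remark}

\begin{remark}
A small detector needs a long measurement. The rays that meet $\Sigma_1$ within time $T_0$ fill a phase volume $O(T_0|\Sigma_1|)$, so GCC forces $T_0\ge c|\Omega|/|\Sigma_1|$. The time produced by our three-dimensional proof is far larger, and we make no claim that it is practical when attenuation is present. We have not determined the optimal dependence on $\gamma$, and we have not treated $d\ge4$ or a variable speed of sound.
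\end{remark}

\section*{Appendix}

Consider a regular $q$-gon on the circle $\theta(\varphi)$, with $q\ge3$ and no vertex at a node. Replace each vertex with $\varphi\in(\pi,2\pi)$ by its antipode. For an upper polygon this gives points $\theta(\varphi_j)$, $0<\varphi_j<\pi$, to which we attach signs $\epsilon_j$:
\begin{align*}
q\text{ odd:}&\quad \varphi_j=\varphi_0+j\pi/q,\quad 0\le j<q,\quad \epsilon_j=(-1)^j;\\
q\text{ even:}&\quad \varphi_j=\varphi_0+2j\pi/q,\quad 0\le j<q/2,\quad \epsilon_j=1 .
\end{align*}
The first and last of these points are actual vertices. The field $K$ is even. Hence $q\bar B=2\sigma\sum\epsilon_jK(\theta(\varphi_j))$ for even $q$, and $q\bar B=\sum\epsilon_jK(\theta(\varphi_j))$ for odd $q$ and $\sigma=0$. Define
\[
S=\sum\epsilon_j\frac{1-\theta_1(\varphi_j)^2}{\sin^2\varphi_j},\qquad Y=-\sum\epsilon_j\frac{\theta_1(\varphi_j)}{\sin\varphi_j},\qquad Z=\sum\frac{\epsilon_j}{\sin^2\varphi_j}.
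\]
By (\ref{E:GB}), the vector $\hat K=\sum\epsilon_jK(\theta(\varphi_j))$ satisfies
\begin{equation}
\hat K_1=\frac S{\sin^2\beta},\qquad \hat K_3=\frac Y{\sin\beta},\qquad \ell\cdot\hat K=\frac{Z\sin s_0}{\sin\beta}. \label{E:SYZ}
\end{equation}
We use one observation twice. If a nonnegative sequence of odd length first decreases and then increases, its alternating sum is nonnegative. To see this, pair neighboring terms starting from the two ends.

\begin{lemma}\label{L:kappa}
There is $\kappa=\kappa(\gamma)\in(0,1)$ such that $S+\kappa Y\ge\kappa$ whenever $3\le q\le Q_0$ and all vertices are at distance at least $\gamma/2$ from $e_1$.
\end{lemma}

\begin{proof}
We have
\[
S=\sum\epsilon_j\big(\sin^2\beta+t_j^2\big),\qquad t_j=\sin s_0\cot\varphi_j+\cos\beta\cos s_0 .
\]
We first check that $S>0$ for all values of the parameters, including $\sin\beta=0$. If $\sin s_0=0$, then $S=\sum\epsilon_j\ge1$. Otherwise $t_j$ is strictly monotone, which settles even $q$. For odd $q$, either $t_0^2>t_1^2$ or $t_{q-1}^2>t_{q-2}^2$. Remove that pair and apply the observation to the remaining terms.

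Next let one of the points $\theta=\theta(\varphi_j)$ approach a node. It is an actual vertex, with $\epsilon_j=1$, and all the other terms of $S$ and $Y$ stay bounded. If $\theta_1\le-1/2$, then $Y\ge1$ once $\sin\varphi_j$ is small enough. If $\theta_1>-1/2$, then $1-\theta_1^2\ge\sin^2(\gamma/2)$, and $S-|Y|\ge1$ once $\sin\varphi_j$ is small enough. In both cases the inequality holds for every $\kappa\in(0,1)$.

The remaining parameters lie in a compact set, on which $S$ has a positive minimum and $Y$ is bounded. A small $\kappa$ works there.
\end{proof}

\medskip
\begin{proof}[Proof of Lemma~\ref{L:poly}]
Admissible upper polygons form a compact set. So it is enough to prove each assertion as a strict inequality, with $\hat K$ in place of $\bar B$ and with $Z$ in place of the mean in (a). For odd $q$ the inequalities then persist for small $|\sigma|$. For even $q$ they are multiplied by $2\sigma/q$.

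(a), (b). For even $q$ we have $Z>0$ and $|Y|\le Z$. For odd $q$ we may assume that $\varphi_0\le\pi/(2q)$, the other case being symmetric. Then $3\varphi_0\le\varphi_1\le\pi/2$, so $\sin\varphi_1\ge2\sin\varphi_0$. The observation, applied to the terms with $j\ge2$, gives $Z\ge3/(4\sin^2\varphi_0)$. Further,
\[
Y=\cos\beta\sin s_0-\cos s_0\sum(-1)^j\cot\varphi_j .
\]
The alternating sum of a monotone sequence of odd length lies between its end terms. Therefore
\[
|Y|\le1+\cot\varphi_0\le\tfrac83Z\sin\varphi_0\le5Z/q .
\]
This proves (a). In (b), $\sin s_0\ge\ell_1>\gamma/8$ by (E). Thus $Y+\lambda_qZ\sin s_0>0$ for either parity, and (b) follows from (\ref{E:SYZ}).

(c). Here $q$ is odd, since otherwise the opposite vertex would be within $2\alpha_0$ of $e_1$. For $\sigma=0$ and $\theta\perp\ell$, (\ref{E:GB}) gives
\[
B_3=-\frac{\theta_1}{|z|},\qquad(\ell\times B)_3=\frac{\ell_3\theta_2-\ell_2z}{|z|}.
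\]
Let $z_*$ be the height of the distinguished vertex. There $B_3\ge1/(2|z_*|)$ and $|(\ell\times B)_3|\le2\alpha_0/|z_*|$. The other vertices have $|\sin\varphi|\ge1/q$, so at each of them both quantities are at most $1/|z|\le q\alpha_0/|z_*|$ in absolute value. Hence
\[
|z_*|\hat K_3\ge\tfrac12-q^2\alpha_0>\tfrac14,\qquad |z_*|\,|(\ell\times\hat K)_3|\le(2+q^2)\alpha_0\le\kappa/100 .
\]
So $\hat K$ lies in the interior of $\mathcal C(\ell)$.

(d). By (\ref{E:SYZ}),
\[
\xi\cdot\hat K=\frac{S+\kappa Y}{\sin^2\beta},\qquad \xi'\cdot\hat K=\frac{S+\kappa Y-Z\sin^2s_0}{\sin^2\beta}.
\]
The first quantity is positive by Lemma~\ref{L:kappa}. Let the nodes be within $5\alpha$ of $\pm e_1$. If every vertex is farther than $\alpha_0$ from the nodes, then $Z\sin^2s_0\le25\alpha^2Q_0/\sin^2\alpha_0\le\kappa/2$, and the second quantity is positive too. Otherwise a vertex is within $\alpha_0$ of a node. By admissibility, that node is the one near $-e_1$. Then (c) and (\ref{E:xi}) give $\xi'\cdot\hat K>0$.
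\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. Acosta and C. Montalto, Multiwave imaging in an enclosure with variable wave speed, \emph{Inverse Problems} 31 (2015) 065009.

\bibitem{ADH} E. G. Altmann, G. Del Magno and M. Hentschel, Non-Hamiltonian dynamics in optical microcavities resulting from wave-inspired corrections to geometric optics, \emph{EPL} 84 (2008) 10008; arXiv:0805.4555.

\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992) 1024--1065.

\bibitem{Brown} M. D. Brown, E. Z. Zhang, B. E. Treeby, P. C. Beard and B. T. Cox, Reverberant cavity photoacoustic imaging, \emph{Optica} 6 (2019) 821--822.

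\bibitem{CO} O. Chervova and L. Oksanen, Time reversal method with stabilizing boundary conditions for photoacoustic tomography, \emph{Inverse Problems} 32 (2016) 125004.

\bibitem{CAB} B. T. Cox, S. R. Arridge and P. C. Beard, Photoacoustic tomography with a limited-aperture planar sensor and a reverberant cavity, \emph{Inverse Problems} 23 (2007) S95--S112.

\bibitem{CB} B. T. Cox and P. C. Beard, Photoacoustic tomography with a single detector in a reverberant cavity, \emph{J. Acoust. Soc. Am.} 125 (2009) 1426--1436.

\bibitem{Gagnon} L. Gagnon, Sufficient conditions for the controllability of wave equations with a transmission condition at the interface, arXiv:1711.00448.

\bibitem{Haraux} A. Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps, \emph{Portugal. Math.} 46 (1989) 245--258.

\bibitem{HK} B. Holman and L. Kunyansky, Gradual time reversal in thermo- and photo-acoustic tomography within a resonant cavity, \emph{Inverse Problems} 31 (2015) 035008; arXiv:1410.2919.

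\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KK} P. Kuchment and L. Kunyansky, Mathematics of thermoacoustic tomography, \emph{European J. Appl. Math.} 19 (2008) 191--224.

\bibitem{KHC} L. Kunyansky, B. Holman and B. T. Cox, Photoacoustic tomography in a rectangular reflecting cavity, \emph{Inverse Problems} 29 (2013) 125010.

\bibitem{LLTT} J. Le Rousseau, G. Lebeau, P. Terpolilli and E. Tr\'elat, Geometric control condition for the wave equation with a time-dependent observation domain, \emph{Anal. PDE} 10 (2017) 983--1015.

\bibitem{Letrouit} C. Letrouit, Catching all geodesics of a manifold with moving balls and application to controllability of the wave equation, arXiv:1904.11354.

\bibitem{NK} L. V. Nguyen and L. Kunyansky, A dissipative time reversal technique for photoacoustic tomography in a cavity, \emph{SIAM J. Imaging Sci.} 9 (2016) 748--769; arXiv:1507.01324.

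\bibitem{SU} P. Stefanov and G. Uhlmann, Thermoacoustic tomography with variable sound speed, \emph{Inverse Problems} 25 (2009) 075011.

\bibitem{SY} P. Stefanov and Y. Yang, Multiwave tomography in a closed domain: averaged sharp time reversal, \emph{Inverse Problems} 31 (2015) 065007.

\end{thebibliography}

\end{document}
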